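\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\N{\mathcal N}
\def\dimh{\dim_{\mathcal H}}

\begin{document}

\title{A Mattila integral for simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grafakos, Greenleaf, Iosevich and Palsson asserted that a compact set $E\subset\R^d$ of Hausdorff dimension greater than $d-\frac{d-1}{2k}$ determines a positive measure set of noncongruent $k$-simplices. We give a one-page proof of this for all $1\le k\le d$. It reaches the smaller exponent $d-\frac{d-1}{k+1}$ of Greenleaf, Iosevich, Liu and Palsson, and it replaces their covering argument and Littlewood--Paley analysis by one use of the Cauchy--Schwarz inequality on the orthogonal group. The original theorem also asserts a uniform incidence estimate. We prove that estimate for nondegenerate simplices when $k<d$, with the exponent $\frac{d+k}{2}$, and show that it is false for triangles in the plane.
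\end{abstract}

\maketitle

\section{Introduction}

For $d\ge2$ and $1\le k\le d$, the congruence classes of $k$-simplices with vertices in a compact set $E\subset\R^d$ are parametrized by
\begin{equation}\label{Tk}
T_k(E)=D(E^{k+1})\subset\R^m,\qquad D(x^0,\dots,x^k)=\big(|x^i-x^j|\big)_{0\le i<j\le k},\qquad m=\tbinom{k+1}{2}.
\end{equation}
A probability measure $\mu$ on $E$ induces the \emph{configuration measure} $\nu=D_*(\mu^{k+1})$, a probability measure on $T_k(E)$. The Falconer problem for simplices asks for a lower bound on $\dimh E$ which forces the Lebesgue measure $\mathcal L^m(T_k(E))$ to be positive.

The model case is $k=1$, where $T_1(E)$ is the distance set. Falconer \cite{Fal85} showed that $\dimh E>\frac{d+1}2$ suffices, and a recent preprint \cite{OAI26} obtains the sharp exponent $\frac d2$. Mattila \cite{Mat87} showed that $\nu$ is absolutely continuous whenever
\begin{equation}\label{mattila}
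\int_{\R^d}\sigma(|\xi|)^2\,d\xi<\infty,\qquad\text{where}\quad
\sigma(r)=\int_{S^{d-1}}|\widehat\mu(r\omega)|^2\,d\omega .
\end{equation}
Here $\widehat\mu(\xi)=\int e^{-2\pi ix\cdot\xi}\,d\mu(x)$, and $d\omega$ is normalized surface measure.

Early results for $k\ge2$ are in \cite{GI12,EHI13}. The main theorem on simplices of Grafakos, Greenleaf, Iosevich and Palsson \cite[Theorem 3.4]{GGIP15} states that
\begin{equation}\label{ggip}
\dimh E>d-\frac{d-1}{2k}\quad\Longrightarrow\quad\mathcal L^m(T_k(E))>0 .
\end{equation}
Their argument uses multilinear Radon transforms, stationary phase and analytic interpolation. Greenleaf, Iosevich, Liu and Palsson \cite{GILP15} lowered the exponent to $d-\frac{d-1}{k+1}$ by a group action method, and theirs is the simplest proof we know that covers every $k\le d$. Other methods give the exponent $\frac{d+k}2$ \cite{GILP16,IPPS22} and, for $k=d-1\ge2$, the exponent $d-1$ \cite{PSX26}, but they give nothing when $k=d$.

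Our aim is a shorter proof of \eqref{ggip}, based on a version of \eqref{mattila} for simplices.

\subsection{Definition of the rotated configuration measure}
Let $dg$ be Haar probability measure on $O(d)$. Define a probability measure $\lambda$ on $(\R^d)^k$ by
\begin{equation}\label{lambda}
\int F\,d\lambda=\int_{O(d)}\int F\big(g(x^1-x^0),\dots,g(x^k-x^0)\big)\,d\mu^{k+1}(x^0,\dots,x^k)\,dg .
\end{equation}
Thus $\lambda$ is the law of the edge vectors of a random simplex in $E$ after a random rotation. It determines $\nu$, and its Fourier transform is explicit. Our first result holds for every $k\ge1$.

\begin{theorem}\label{inequality}
For every compactly supported probability measure $\mu$ on $\R^d$,
\[
\int_{(\R^d)^k}|\widehat\lambda|^2\le(k+1)\Big(\int_{\R^d}\sigma(|\xi|)^{1+\frac1k}\,d\xi\Big)^k .
\]
\end{theorem}

To apply it we need two textbook facts \cite[Chapters 2 and 3]{Mat15} about the energy $I_s(\mu)=\iint|x-y|^{-s}\,d\mu(x)\,d\mu(y)$, $0<s<d$. If $\dimh E>s$, then $E$ supports a probability measure with $I_s(\mu)<\infty$. Also, for every finite nonnegative compactly supported measure,
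\begin{equation}\label{energy}
I_s(\mu)=c_{d,s}\int_{\R^d}|\widehat\mu(\xi)|^2|\xi|^{s-d}\,d\xi .
\end{equation}

\begin{theorem}\label{main}
Let $d\ge2$, $1\le k\le d$ and $s=d-\frac{d-1}{k+1}$. If $\mu$ is a compactly supported probability measure with $I_s(\mu)<\infty$, then $\nu$ is absolutely continuous. Hence $\mathcal L^m(T_k(E))>0$ for every compact $E\subset\R^d$ with $\dimh E>s$.
\end{theorem}

Since $k+1\le2k$, this contains \eqref{ggip}. The exponent and the idea of averaging over $O(d)$ are due to \cite{GILP15}, and Liu \cite{Liu17} recast that method by writing configuration measures as Haar averages. The proof in \cite{GILP15} has four steps:
\begin{enumerate}
\item a covering of $O(d)/O(d-k)$, which matches nearly congruent simplices by rigid motions;
\item a Littlewood--Paley expansion of the $(k+1)$-st moment of a natural measure on $E-gE$;
\item $L^\infty$ bounds for the dyadic pieces, from the Frostman condition;
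\item an estimate of Sj\"olin for $\sigma$.
\end{enumerate}
We keep only the last step, and include its short proof. The first three are replaced by the pointwise bound \eqref{cs} below and the fact that submersions pull null sets back to null sets. No mollification, decomposition into scales, interpolation or stationary phase is needed.

\subsection{Uniform estimates}
Call $\mu$ an \emph{$s$-Frostman measure} if it is a compactly supported probability measure with $\mu(B(x,r))\le Cr^s$ for all $x$ and $r$. In \cite[Theorem 3.4]{GGIP15}, \eqref{ggip} is deduced from the assertion that, for Frostman measures in the same range of dimensions and for any positive numbers $t_{ij}$,
\begin{equation}\label{uniform}
\mu^{k+1}\big\{(x^0,\dots,x^k):\ \big||x^i-x^j|-t_{ij}\big|\le\epsilon\ \text{ for all } i<j\big\}\lesssim\epsilon^m .
\end{equation}
The case $k=d=2$ is also asserted in \cite{GI12}. This part of the theorem is false as stated, so we prove a corrected form. Let $\N\subset\R^m$ be the open set of edge length vectors of nondegenerate $k$-simplices. The argument in \cite{GGIP15} is written for regular values of $D$, so it implicitly takes $t\in\N$.

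\begin{theorem}\label{bounded}
Let $1\le k\le d-1$, and let $\mu$ be an $s$-Frostman measure with $s>\frac{d+k}2$. Then $\nu$ has a continuous density on $\N$. In particular, \eqref{uniform} holds uniformly for $t$ in compact subsets of $\N$.
\end{theorem}

The inequality $\frac{d+k}2\le d-\frac{d-1}{2k}$ is equivalent to $(k-1)(d-k-1)\ge0$. So Theorem \ref{bounded} covers the whole range of dimensions claimed in \cite{GGIP15} when $k<d$.

\begin{theorem}\label{false}
\textup{(a)} For $k=d=2$ and $t=(1,1,\sqrt2)\in\N$, the estimate \eqref{uniform} fails for a measure which is $s$-Frostman for every $s<2$.

\textup{(b)} For every $k=d\ge2$, it fails for normalized Lebesgue measure on a ball and some $t\notin\N$ with positive entries.
\end{theorem}

We do not decide \eqref{uniform} for $t\in\N$ when $k=d\ge3$, nor for $t\notin\N$ when $2\le k<d$. For all $k\le d$, however, it holds on $\N$ with a constant that is locally square integrable in $t$; see Remark \ref{L2}.

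We write $X\lesssim Y$ when $X\le CY$ for a constant $C$ that does not depend on the scale or frequency under consideration, and $X\approx Y$ when $X\lesssim Y\lesssim X$.

Sec.~\ref{sec main} contains the whole proof of Theorems \ref{inequality} and \ref{main}, and does not depend on the later sections. Theorem \ref{bounded} is proved in Sec.~\ref{sec uniform}. Sec.~\ref{sec counter} proves Theorem \ref{false} and gives a counterexample to the statement on general configurations in \cite[Theorem 3.2]{GGIP15}.

\section{The Mattila integral and the distribution of simplices}\label{sec main}

\subsection{Proof of Theorem \ref{inequality}}
Put $\xi^0=-(\xi^1+\dots+\xi^k)$. By \eqref{lambda} and the invariance of $dg$ under inversion,
\[
\widehat\lambda(\xi^1,\dots,\xi^k)=\int_{O(d)}\prod_{i=0}^k\widehat\mu(g\xi^i)\,dg .
\]
Choose $j\in\{0,\dots,k\}$ for which $\sigma(|\xi^j|)$ is smallest, so that $\sigma(|\xi^j|)\le\prod_{i\ne j}\sigma(|\xi^i|)^{1/k}$. Since $\int|\widehat\mu(g\xi^j)|^2\,dg=\sigma(|\xi^j|)$, the Cauchy--Schwarz inequality gives
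\begin{equation}\label{cs}
|\widehat\lambda(\xi^1,\dots,\xi^k)|^2\le\sigma(|\xi^j|)\int\prod_{i\ne j}|\widehat\mu(g\xi^i)|^2\,dg\le\int\prod_{i\ne j}w(g\xi^i)\,dg,
\end{equation}
where $w(\xi)=|\widehat\mu(\xi)|^2\sigma(|\xi|)^{1/k}$.

Bound the right side by its sum over all $k+1$ values of $j$, and integrate. For each $j$, the linear map $(\xi^1,\dots,\xi^k)\mapsto(g\xi^i)_{i\ne j}$ preserves Lebesgue measure. Therefore
\[
\int|\widehat\lambda|^2\le(k+1)\Big(\int w\Big)^k .
\]
In polar coordinates, $\int w=\int\sigma(|\xi|)^{1+1/k}\,d\xi$. \qed

\subsection{Proof of Theorem \ref{main}}\label{subsec main}
After translating and dilating, we may assume that $\mu$ is supported in $[0,1]^d$. We use the following estimate of Sj\"olin \cite{Sj93}.

\begin{lemma}\label{sjolin}
If $1\le s<d$ and $I_s(\mu)<\infty$, then $\sigma(r)\lesssim I_s(\mu)\,r^{1-s}$ for all $r>0$.
\end{lemma}

To see this, note that $\int_0^\infty\sigma(\rho)\rho^{s-1}\,d\rho<\infty$ by \eqref{energy}, so $\liminf_{\rho\to\infty}\sigma(\rho)=0$. Hence
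\[
r^{s-1}\sigma(r)\le\int_r^\infty\rho^{s-1}|\sigma'(\rho)|\,d\rho\lesssim\int_{\R^d}|\widehat\mu(\xi)|\,|\nabla\widehat\mu(\xi)|\,|\xi|^{s-d}\,d\xi\lesssim I_s(\mu).
\]
The last step is Cauchy--Schwarz and \eqref{energy}, since $\partial_l\widehat\mu=-2\pi i\,\widehat{x_l\mu}$ and $0\le x_l\mu\le\mu$. This proves the lemma.

\medskip

The exponent $s=d-\frac{d-1}{k+1}$ satisfies $\frac{1-s}k=s-d$. So the lemma and \eqref{energy} give
\[
\int w\lesssim I_s(\mu)^{1/k}\int|\widehat\mu(\xi)|^2|\xi|^{s-d}\,d\xi\lesssim I_s(\mu)^{1+1/k}<\infty .
\]
By Theorem \ref{inequality} and Plancherel's theorem, $\lambda$ has a density in $L^2$.

Rigid motions preserve distances, so $\nu$ is the image of $\lambda$ under $D_0(u)=D(0,u^1,\dots,u^k)$. View $u$ as a $d\times k$ matrix. Since $k\le d$, almost every $u$ has rank $k$, and at such points $D_0$ is a submersion. Indeed, the squared distances are an invertible linear function of the Gram matrix $u^Tu$. The differential $v\mapsto u^Tv+v^Tu$ of the latter takes $v=\frac12u(u^Tu)^{-1}S$ to any prescribed symmetric matrix $S$.

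A submersion is a coordinate projection in suitable local coordinates. Hence $D_0^{-1}(Z)$ is null whenever $Z\subset\R^m$ is null, and $\nu$ is absolutely continuous. If $\dimh E>s$, we can take $\mu$ supported on $E$. Then $\nu(T_k(E))=1$, so $\mathcal L^m(T_k(E))>0$. \qed

\begin{remark}\label{L2}
Let $K\subset\N$ be compact. Then $D_0^{-1}(K)$ is a compact set on which $D_0$ is a submersion. For $h$ supported in $K$ it follows that
\[
\Big|\int h\,d\nu\Big|\le\|\lambda\|_2\,\|h\circ D_0\|_2\lesssim\|h\|_2 .
\]
So the density of $\nu$ lies in $L^2_{\rm loc}(\N)$. By the Hardy--Littlewood maximal theorem, the best constant in \eqref{uniform}, as a function of $t$, lies there too.
\end{remark}

\begin{remark}
Any bound $\sigma(r)\lesssim r^{-\gamma}$ with $0<\gamma<d$ gives $\int w\lesssim I_{d-\gamma/k}(\mu)$. The classical value $\gamma=\frac{d-1}2$ from \cite{Mat87} produces exactly the exponent in \eqref{ggip}. Sharper bounds for $\sigma$, such as those of \cite{DZ19}, can be inserted here just as in \cite{GILP15}.
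\end{remark}

\begin{remark}\label{general}
The same proof applies to any configuration function $\Phi(x^0,\dots,x^k)$ which is invariant under rigid motions and is a submersion on an open set of full measure. For such $\Phi$, the set $\Phi(E^{k+1})$ has positive Lebesgue measure when $\dimh E>d-\frac{d-1}{k+1}$.
\end{remark}

\section{Uniform estimates for $k<d$}\label{sec uniform}

We compare the smoothings of $\nu$ at consecutive scales, as Iosevich and Magyar \cite{IM23} and Palsson and Romero Acosta \cite{PR22} do. The device of fixing some vertices so that the others move on spheres goes back to Bourgain \cite{Bou86}. Here we take differences along an edge rather than at a vertex. The fixed vertices can then be handled by induction instead of by $L^\infty$ bounds.

\subsection{Smoothing on spheres}
We write $\psi_\epsilon=\epsilon^{-1}\psi(\cdot/\epsilon)$.

\begin{lemma}\label{sphere}
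Let $n\ge3$ and $\alpha=\frac{n-2}2$. Suppose that $\psi\in C_c^\infty(\R)$ has vanishing moments of orders $0,\dots,M-1$, where $M\ge\alpha$. Then, for small $\epsilon$,
\[
\Big|\iint_{S^{n-1}\times S^{n-1}}\psi_\epsilon\big(b(u-\omega\cdot\omega')\big)F(\omega)G(\omega')\,d\omega\,d\omega'\Big|\lesssim\epsilon^\alpha\|F\|_2\|G\|_2,
\]
uniformly for $(b,u)$ in compact subsets of $(0,\infty)\times(-1,1)$.
\end{lemma}

By the Funk--Hecke formula \cite[\S1.2]{DX13}, the operator with this kernel acts on spherical harmonics of degree $\ell$ as multiplication by
\begin{equation}\label{eigen}
c_n\int_{-1}^1\psi_\epsilon\big(b(u-v)\big)P_\ell(v)(1-v^2)^{\alpha-\frac12}\,dv,\qquad P_\ell=C_\ell^\alpha/C_\ell^\alpha(1),
\end{equation}
where $C^\alpha_\ell$ is the Gegenbauer polynomial. We use three classical facts \cite[\S\S4.7, 7.33]{Sz75}, valid for $\beta>0$ and $\ell\ge1$:
\[
C_\ell^\beta(1)\approx\ell^{2\beta-1},\qquad(C_\ell^\beta)'=2\beta\,C_{\ell-1}^{\beta+1},\qquad|C_\ell^\beta|\lesssim\ell^{\beta-1}\ \text{ on compact subsets of }(-1,1).
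\]
They give $|P_\ell^{(j)}|\lesssim(1+\ell)^{j-\alpha}$ on such subsets, for $0\le j\le M$.

If $1+\ell\ge1/\epsilon$, then \eqref{eigen} is $O((1+\ell)^{-\alpha})=O(\epsilon^\alpha)$. Otherwise, Taylor expansion about $v=u$ and the vanishing moments show that it is $O(\epsilon^M(1+\ell)^{M-\alpha})=O(\epsilon^\alpha)$. This proves the lemma.

\subsection{Proof of Theorem \ref{bounded}}
We use induction on $k$. The case $k=1$ is due to Mattila and Sj\"olin \cite{MS99}. The density of $\nu$ is then
\[
c_d\,t^{d-1}\int|\widehat\mu(\xi)|^2\,\widehat{d\omega}(t\xi)\,d\xi .
\]
This is continuous for $t>0$ by dominated convergence, because $|\widehat{d\omega}(\xi)|\lesssim|\xi|^{-(d-1)/2}$ and $I_{(d+1)/2}(\mu)<\infty$.

Now let $2\le k\le d-1$. We may assume that $s<d$. Put $\alpha=\frac{d-k}2$, so that $d-s<\alpha$. Choose $\theta>1$ with $\theta(d-s)<\alpha$, and an integer $M\ge\alpha$ with $(\theta-1)M\ge m+1$. Take $\phi\in C_c^\infty(-1,1)$ with integral $1$ and vanishing moments of orders $1,\dots,M-1$, and set
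\[
N_\epsilon(t)=\int\prod_{i<j}\phi_\epsilon\big(|x^i-x^j|^2-t_{ij}^2\big)\,d\mu^{k+1}.
\]
In the coordinates $t_{ij}^2$, this is the convolution of $\nu$ with a smooth approximate identity. So it suffices to prove that, for small $\epsilon$ and uniformly for $t$ in a compact subset of $\N$,
\begin{equation}\label{cauchy}
|N_\epsilon(t)-N_{2\epsilon}(t)|\lesssim\epsilon^{\alpha-\theta(d-s)}+\epsilon .
\end{equation}
Indeed, $N_{2^{-l}}$ then converges locally uniformly on $\N$ as $l\to\infty$.

Changing one factor at a time, write $N_\epsilon-N_{2\epsilon}$ as a sum of $m$ terms. In each term one edge carries $\psi_\epsilon$, where $\psi=\phi-\phi_2$, and every other edge carries $\phi_\epsilon$ or $\phi_{2\epsilon}$. Call the endpoints of the special edge $x,y$, its prescribed length $t_*$, and the other vertices $z=(z^1,\dots,z^{k-1})$. The term has the form
\begin{equation}\label{term}
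\int W(z)\iint A_z(x)\,B_z(y)\,\psi_\epsilon\big(|x-y|^2-t_*^2\big)\,d\mu(x)\,d\mu(y)\,d\mu^{k-1}(z).
\end{equation}
Here $W$, $A_z$ and $B_z$ collect the edges within $z$, from $x$ to $z$, and from $y$ to $z$, respectively.

We first smooth $\mu$ in $x$ and $y$. Let $\delta=\epsilon^\theta$, $\eta(x)=\prod_{l=1}^d\phi_\delta(x_l)$ and $f=\mu*\eta$. The Frostman condition gives $\|f\|_\infty\lesssim\delta^{s-d}$. On bounded sets, the derivatives of order $M$ of the integrand in \eqref{term} are $O(\epsilon^{-m-M})$. By Taylor's theorem, replacing $d\mu(x)\,d\mu(y)$ with $f(x)f(y)\,dx\,dy$ therefore changes \eqref{term} by $O(\epsilon^{-m}(\delta/\epsilon)^M)=O(\epsilon)$. Let $J(z)$ denote the inner double integral after this replacement.

Fix $z$ with $W(z)\ne0$. For small $\epsilon$, its affine span has dimension $k-2$ and codimension $n=d-k+2=2\alpha+2$. Use cylindrical coordinates about this span:
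\[
x=(p,r\omega),\qquad y=(q,\rho\omega'),\qquad p,q\in\R^{k-2},\quad\omega,\omega'\in S^{n-1}.
\]
Then $A_z$ depends only on $(p,r)$, $B_z$ depends only on $(q,\rho)$, and
\[
|x-y|^2-t_*^2=2r\rho\,(u-\omega\cdot\omega'),\qquad u=\frac{|p-q|^2+r^2+\rho^2-t_*^2}{2r\rho}.
\]
The numbers $r$, $\rho$ and $|p-q|$ are continuous functions of the lengths of the edges other than $xy$. Where $A_z(x)B_z(y)\ne0$, those lengths are within $O(\epsilon)$ of their prescribed values. At the prescribed values, $r,\rho>0$ and $u$ is the cosine of a dihedral angle of a nondegenerate simplex. Hence $r,\rho\approx1$, and $u$ stays in a compact subset of $(-1,1)$.

Moreover, the map $(p,r)\mapsto(|p-z^j|^2+r^2)_{1\le j\le k-1}$ is injective for $r>0$. Its Jacobian is a constant times $r$ times the $(k-2)$-volume of the simplex $z$, so it is $\approx1$ on the support of $A_z$. Thus $\int|A_z|\,r^{n-1}\,dp\,dr\lesssim1$, and likewise for $B_z$.

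Apply Lemma \ref{sphere} in $(\omega,\omega')$, and then Cauchy--Schwarz in $(p,r)$ and in $(q,\rho)$. This gives
\[
|J(z)|\lesssim\epsilon^\alpha\Big(\int|A_z|\,|f|^2\,dx\Big)^{\frac12}\Big(\int|B_z|\,|f|^2\,dy\Big)^{\frac12}\lesssim\epsilon^\alpha\delta^{s-d}\int\big(|A_z|+|B_z|\big)|f|\,dx .
\]
Finally, $|f|\le\mu*|\eta|$ and $\delta\le\epsilon$. So $\iint|W(z)A_z(x)f(x)|\,dx\,d\mu^{k-1}(z)$ is at most a constant times
\[
\epsilon^{-\binom k2}\,\mu^k\big\{(x,z):\ \text{every edge length is within $O(\epsilon)$ of its prescribed value}\big\}.
\]
Faces of a nondegenerate simplex are nondegenerate, so this is $O(1)$ by the case $k-1$. The same holds with $B_z$ in place of $A_z$. Therefore \eqref{term} is $O(\epsilon^\alpha\delta^{s-d}+\epsilon)$, which is \eqref{cauchy}. \qed

\begin{remark}
In Theorem \ref{bounded} we have $s>k-1$, so $\mu$ vanishes on $(k-1)$-planes and $\nu(\N)=1$. It follows that $T_k(E)$ has nonempty interior when $k<d$ and $\dimh E>\frac{d+k}2$. This lowers the exponents in \cite{PR22}.
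\end{remark}

\section{Limitations of uniform estimates}\label{sec counter}

Examples in which \eqref{uniform} fails in dimensions below the claimed range appear in \cite{GI12,DFG16}. The examples here lie inside that range.

\subsection{Proof of Theorem \ref{false}}
For (a), identify $\R^2$ with $\mathbb C$. The third vertex of a right isosceles triangle is a $\mathbb Z[i]$-linear function of the other two, which suggests thickening a lattice.

For $n\ge1$, let $L=4^n$ and $Q=e^{L^2}$. There are $\approx Q^2$ Gaussian integers $v$ with $Q\le|v|\le2Q$. By the pigeonhole principle, there is a real number $q\in[Q,2Q]$ such that $\gtrsim q/L$ of them satisfy $\big||v|-q\big|\le1/L$. Put
\[
\delta=\frac1{qL},\qquad P=q^{-1}\mathbb Z[i]\cap B(0,4),
\]
and let $\mu_n$ be normalized Lebesgue measure on the union of the disjoint discs $B(p,\delta)$, $p\in P$.

Each disc has mass $\approx q^{-2}$, and the density of $\mu_n$ is $\approx L^2$ on it. Hence $\mu_n(B(x,r))\lesssim r^2$ for $r\ge1/q$. For $r<1/q$ we have $\mu_n(B(x,r))\lesssim L^2r^2\le r^2\log(1/r)$. These bounds are uniform in $n$, so $\mu=\sum_{n\ge1}2^{-n}\mu_n$ is $s$-Frostman for every $s<2$.

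Now take $p\in P$ with $|p|\le1$, and $v$ as above. The points $p$, $p+v/q$ and $p+iv/q$ all lie in $P$. Any three points chosen from the corresponding discs have distances within $4\delta$ of $(1,1,\sqrt2)$. There are $\gtrsim q^3/L$ such triples of discs. So, with $\epsilon=4\delta$, the left side of \eqref{uniform} is
\[
\gtrsim8^{-n}\cdot\frac{q^3}{L}\cdot q^{-6}=8^{-n}L^2\delta^3=2^n\delta^3 .
\]
Letting $n\to\infty$ proves (a).

For (b), let $v^0,\dots,v^d$ be distinct points of a hyperplane $H$, with $v^0,\dots,v^{d-1}$ affinely independent. Let $t=D(v^0,\dots,v^d)$, let $\mu$ be normalized Lebesgue measure on a large ball about these points, and fix a small $c>0$.

Since $D$ is a submersion at nondegenerate simplices, the tuples $(x^0,\dots,x^{d-1})$ near $(v^0,\dots,v^{d-1})$ whose distances are within $c\epsilon$ of the prescribed ones have measure $\gtrsim\epsilon^{\binom d2}$. After a rigid motion, such a tuple lies in $H$ and $|x^j-v^j|\lesssim c\epsilon$ for $j<d$. The vertex $x^d$ may then lie anywhere in a box about $v^d$ with sides $c\epsilon$ along $H$ and $c\sqrt\epsilon$ normal to $H$. The left side of \eqref{uniform} is therefore $\gtrsim\epsilon^{\binom d2+d-\frac12}=\epsilon^{m-\frac12}$. \qed

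\begin{remark}
The gap in \cite{GGIP15} is in the proof of Theorem 3.3 there. The operator bounds are established only for nonnegative functions, but they are applied to Riesz potentials of negative order of the mollified measure. Such potentials have mean zero, so they change sign.
\end{remark}

\subsection{General configurations}
Let $\Phi$ be translation invariant, and let $\mu_t$ be the Leray measure on a regular level set of $\Phi$ in the difference variables. For $k=2$, \cite[Theorem 3.2]{GGIP15} assumes that $\widehat{\mu_t}(\xi,0)$, $\widehat{\mu_t}(0,\xi)$ and $\widehat{\mu_t}(\xi,-\xi)$ are $O((1+|\xi|)^{-\gamma})$. It concludes that $\Phi(E^3)$ has positive measure when $\dimh E>d-\frac\gamma2$. This is false. Take
\[
\Phi(x^0,x^1,x^2)=\big(x^1+x^2-2x^0,\ |x^1-x^2|^2\big)\in\R^{d+1}.
\]
In the variables $u^j=x^j-x^0$, a nonempty regular level set is a sphere $\{(a+R\omega,a-R\omega):\omega\in S^{d-1}\}$ with $R>0$. So $|\widehat{\mu_t}(\xi,\eta)|$ is a constant multiple of $|\widehat{d\omega}(R(\xi-\eta))|$, and the hypotheses hold with $\gamma=\frac{d-1}2$.

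Let $C\subset[0,1]$ consist of the numbers whose digits in base $5N$ lie in $\{0,\dots,N-1\}$, and let $E=C\times[0,1]^{d-1}$. Then $\dimh E=d-1+\frac{\log N}{\log5N}$, which tends to $d$ as $N\to\infty$. For every $j$, the set $C+C-2C$ is covered by $(4N)^j$ intervals of length $O((5N)^{-j})$. It is therefore null, and so is $\Phi(E^3)$. Remark \ref{general} gives a valid substitute for configuration functions that are also rotation invariant.

\end{document}
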